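\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}\numberwithin{equation}{section}
\def\P{{\mathbb P}}
\def\Q{\textsf{Q}}
\def\O{{\mathcal O}}
\def\m{{\mathfrak m}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation and Remark}

\begin{document}

\title[On the base locus of hyperquadrics]{On the base locus of the
hyperquadrics containing a projective variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a nondegenerate projective variety of dimension $n$ and codimension
$c$ lying on exactly $\binom{c+1}{2}-k$ independent quadrics, and let $\Q(X)$ be
their base scheme. E.~Park studied $\Q(X)$ for $k\leq 3$. We treat the whole range
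$k\leq c-1$ in which $X$ is forced to be a component of $\Q(X)$. Every other
component spans a linear space of dimension at most $n+k$. One inequality decides
which varieties occur as general $\P^{c+1}$-sections of the other components of
dimension at least $n$. In the opposite direction, for every $n$ and every
projective scheme $Z$ there is a smooth $X$ in this range with
$\Q(X)\cong X\sqcup Z$. As a consequence, the Eisenbud--Harris conjecture for points
in uniform position fails if the curve in it is required to be integral: arbitrarily
many of the points can be isolated in the base locus of their quadrics.
\end{abstract}

\maketitle

\section{Introduction}
\noindent The ground field $\Bbbk$ is algebraically closed of characteristic zero,
and varieties are reduced and irreducible. For a closed subscheme $Z\subset\P^r$ we
write $\langle Z\rangle$ for its linear span, $h_Z$ for its Hilbert function,
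$a_2(Z)$ for $\dim I(Z)_2$, and $\Q(Z)$ for the scheme defined by $I(Z)_2$.

Let $X\subset\P^{n+c}$ be a nondegenerate variety of dimension $n\geq1$, codimension
$c\geq1$ and degree $d$. Castelnuovo's bound (see \cite[Theorem 1.2]{L}) says that
\begin{equation}\label{eq:k}
k=k(X):=\binom{c+1}{2}-a_2(X)\geq0 .
\end{equation}
The varieties with $k\leq3$ are classified: $k=0,1$ by Castelnuovo and Fano, and
$k=2,3$ by Park \cite{Pa1,Pa2}. Park also posed the problem of decomposing $\Q(X)$
into irreducible components, and he deduced the following from the classification.

\begin{theorem}[Theorem 1.5 in \cite{Pa2}]\label{thm:park}
If $k\leq3$ and $c\geq k+1$, then every component $Y\neq X$ of $\Q(X)$ with
$\dim Y\geq n$ is degenerate.
\end{theorem}

The natural range for this problem is $k\leq c-1$, that is, $a_2(X)>\binom c2$.
Indeed a cubic section of a variety of minimal degree has $k=c$ and is not a
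component of its base scheme. In this range we answer three questions without using
a list of the varieties $X$.
\begin{enumerate}
\item[(1)] How large can the other components of $\Q(X)$ be?
\item[(2)] Which components of dimension at least $n$ occur?
\item[(3)] Is the scheme $\Q(X)\setminus X$ subject to any intrinsic restriction?
\end{enumerate}

The first result removes from Theorem \ref{thm:park} both the bound $k\leq3$ and the
hypothesis on $\dim Y$. It also gives a bound which is independent of $c$.

\begin{theorem}\label{thm:span}
Suppose that $k\leq c-1$. Then $X$ is an irreducible component of $\Q(X)$, and every
other irreducible component $Y$ satisfies
\[
\dim\langle Y\rangle\leq n+k .
\]
In particular, $\Q(X)$ has no nondegenerate component besides $X$, of any dimension.
\end{theorem}

This is proved in \S3. Question (2) is governed by the \emph{defect}
\[
\epsilon=\epsilon(X):=c+1+k-d=\binom{c+2}{2}-d-a_2(X).
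\]
For $Y\subset\P^{n+c}$ with $\dim Y\geq n$, call the intersection of $Y$ with a general
$\P^{c+1}$ its \emph{general section}. For $n=1$ this is $Y$ itself.

\begin{theorem}\label{thm:list}
Fix $n\geq1$ and $\epsilon\geq0$. For a variety $T$ of positive dimension, embedded in
its linear span, the following are equivalent.
\begin{enumerate}
\item[$(i)$] $T$ is a general section of a component $Y\neq X$ of $\Q(X)$, for some
$n$-dimensional $X$ with $k\leq c-1$ and defect $\epsilon$.
\item[$(ii)$] $T$ is a component of $\Q(T)$, and $h_T(2)-h_T(1)\leq\epsilon$.
\end{enumerate}
\end{theorem}

This is proved in \S4. For $\epsilon\leq3$ the list consists of a line, a conic, a
twisted cubic and a plane. The answer to question (3) is negative. It is an instance
of Murphy's law, in the spirit of \cite{V}, in which the scheme is prescribed globally.

\begin{theorem}\label{thm:universal}
Let $Z$ be any projective scheme and let $n\geq1$. There is an integer $k$ such that,
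for every sufficiently large $c$, some smooth nondegenerate rational scroll
$X\subset\P^{n+c}$ of dimension $n$ satisfies
\[
a_2(X)=\binom{c+1}{2}-k\qquad\text{and}\qquad \Q(X)\cong X\sqcup Z\ \text{ as schemes}.
\]
\end{theorem}

This is proved in \S5. It bears on the conjecture of Eisenbud and Harris that
$2r+2m+1$ or more points in uniform position in $\P^r$ which impose $2r+m$ conditions
on quadrics, where $m\leq r-2$, lie on a curve of degree at most $r+m-1$ (see
\cite{EGH,H}). For $m\leq2$ this is classical, and the curve is integral and cut out by
the quadrics. Petrakiev \cite{Pe} treated $m=3,4$ for points in symmetric position.

\begin{corollary}\label{cor:points}
For every $t\geq1$ there is an $m$ such that, for all large $r$, some set
$\Gamma\subset\P^r$ of $2r+2m+1$ points in uniform position has $h_\Gamma(2)=2r+m$ and
contains $t$ isolated points of $\Q(\Gamma)$. No integral curve of degree at most $r+m$
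contains $\Gamma$. For $t=1$ one can take $m=7$ and any $r\geq18$.
\end{corollary}

We do not settle the conjecture when reducible curves are allowed, and our examples
are consistent with that form of it. Nor do we list the varieties $X$ with a given $k$.

The closest earlier examples are those of Li and Yuan \cite{LY}. They describe arcs
whose base scheme is a rational normal curve plus a point, but those arcs are not in
uniform position. They also give arcs in uniform position for quadrics whose base
scheme is a rational curve plus a line. Related inverse theorems are in \cite{CTZ}.
The construction in \S4 extends the familiar case of a curve with a multisecant line,
which appears in \cite{LY,Pa2}, to an arbitrary multisecant configuration.

Section 2 collects the facts on sections and projections that we need.

\section{Linear sections and projections}
\noindent In \S\S2--3 and in Proposition \ref{prop:ineq}, $X\subset\P^{n+c}$ is as
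above with $k\leq c-1$. Equivalently,
\begin{equation}\label{eq:range}
d+\epsilon\leq2c .
\end{equation}

\begin{remark}\label{rmk:restrict}
No nonzero quadric contains both a nondegenerate variety and a hyperplane. Also, a
reduced hyperplane section of such a variety spans the hyperplane. Suppose that $X$ is
cut successively by $n$ hyperplanes, that all the sections are reduced, and that those
of positive dimension are irreducible. Then $I(X)_2$ restricts injectively at each
step. For the last two linear spaces $\P^{c+1}\supset\P^c$ we get
\begin{equation}\label{eq:restrict}
h_{\Q(X)\cap\P^{c+1}}(2)\leq c+2+d+\epsilon,\qquad
h_{\Q(X)\cap\P^{c}}(2)\leq d+\epsilon .
\end{equation}
By Bertini's theorem this applies to general hyperplanes. It also applies to general
hyperplanes through a linear space disjoint from $X$, since projection from such a
space is finite on $X$. A set of $d$ points in linearly general position in $\P^c$
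imposes at least $\min\{d,2c+1\}$ conditions on quadrics, so \eqref{eq:range} and
\eqref{eq:restrict} give $\epsilon\geq0$.
\end{remark}

For subspaces $A,B$ of a ring, $AB$ is the span of the products of their elements. We
use the following linear form of the Cauchy--Davenport inequality.

\begin{lemma}[Theorem 7 in \cite{MZ}]\label{lem:CD}
Let $\Gamma$ be a set of $d$ elements, and let $A,B\subset\Bbbk^\Gamma$ be subspaces,
each without a common zero. Suppose that no nonzero element of $A$ has $\dim A$ or more
zeros. Then $\dim AB\geq\min\{d,\dim A+\dim B-1\}$.
\end{lemma}

The hypothesis on $A$ holds for the linear forms on a spanning set of points in
linearly general position. The next lemma is a weak form of a theorem of B.~Segre
(see \cite{CC}).

\begin{lemma}\label{lem:segre}
Let $X'\subset\P^N$ be a variety of codimension at least $2$, and let
$Y'\not\subset X'$ be a nondegenerate variety. Then projection from a general point of
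$Y'$ is birational on $X'$.
\end{lemma}

\begin{proof}
Suppose not, and pass to affine cones. For general $(p,y)\in X'\times Y'$ there is a
point $q=p+\lambda y\in X'$, where $\lambda\neq0$ is an algebraic function of $(p,y)$.
Projection from $y$ is \'etale onto its image at both $p$ and $q$, so
$T_qX'\subset T_pX'+\Bbbk y$. Differentiating $q$ with $p$ fixed gives
$T_yY'\subset T_pX'+\Bbbk y$. Hence projection from $T_pX'$ maps $Y'$ to a point. Then
$\dim\langle Y'\rangle\leq\dim X'+1<N$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:span}}
\noindent We first exclude a nondegenerate variety $Y\subset\Q(X)$ with $Y\not\subset X$.
Take a coordinate simplex whose vertices are general points of $Y$. The number of
quadrics forces $X$ to meet small faces of this simplex. The symmetry of the vertices
then produces a linear section of $X$ with too many components.

A variety of minimal degree is cut out by quadrics. So in the next two statements we
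may assume $d\geq c+2$, and then $\epsilon\leq c-2$ by \eqref{eq:range}.

\begin{lemma}\label{lem:face}
Let $Y\subset\Q(X)$ be a nondegenerate variety. Then the span of $\epsilon+1$ general
points of $Y$ meets $X$.
\end{lemma}

\begin{proof}
Put $s=\epsilon+1\leq c-1$, and suppose that $\Pi=\langle y_1,\dots,y_s\rangle$ is
disjoint from $X$. Projection from $\Pi$ is a composite of $s$ projections from points,
each applied to a variety of codimension at least $2$. By Lemma \ref{lem:segre} it is
birational on $X$.

Let $\P^c$ be a general linear space containing $\Pi$, and put $\Gamma=X\cap\P^c$. By
Remark \ref{rmk:restrict}, $\Gamma$ consists of $d$ points spanning $\P^c$. It projects
bijectively onto a general linear section of the image of $X$, which is in linearly
general position in $\P^{c-s}$. Let $B\subset\Bbbk^\Gamma$ be the space of linear forms,
and let $A\subset B$ be the space of those vanishing on $\Pi$. Then $\dim A=c+1-s$ and
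$\dim B=c+1$. Since $d\leq2c+1-s$ by \eqref{eq:range}, Lemma \ref{lem:CD} gives
$AB=\Bbbk^\Gamma$.

Thus $\Gamma$ imposes $d$ conditions on the quadrics containing $\Pi$. So
$\Gamma\cup\{y_1,\dots,y_s\}$ imposes $d+s$ conditions on quadrics. This contradicts
\eqref{eq:restrict}.
\end{proof}

\begin{proposition}\label{prop:nondeg}
Every nondegenerate variety $Y\subset\Q(X)$ is contained in $X$.
\end{proposition}

\begin{proof}
Suppose $Y\not\subset X$, and put $v=n+c+1$. Extend scalars to an algebraic closure
$\Omega$ of the function field of $Y^v$, and let $y_1,\dots,y_v\in Y(\Omega)$ be the
tautological points. They span $\P^{n+c}_\Omega$. Each permutation of them is induced by
a $\Bbbk$-automorphism of $\Omega$. Such automorphisms preserve $X$ and act on
subvarieties without changing dimensions or degrees.

Write $[s]=\{1,\dots,s\}$ and $\Pi_I=\langle y_i:i\in I\rangle$. The \emph{support} of a
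subvariety is the smallest $I$ such that $\Pi_I$ contains it. Let $s_0$ be the least size
of a set $I$ with $X\cap\Pi_I\neq\emptyset$. By Lemma \ref{lem:face},
\begin{equation}\label{eq:s0}
2\leq s_0\leq\epsilon+1\leq c-1 .
\end{equation}
In particular $c\geq3$ and $\epsilon\geq1$, so $d\leq2c-1$.

Choose $x\in X\cap\Pi_{[s_0]}$. Its support is $[s_0]$. For $s_0\leq s\leq v$, let
$\delta(s)$ be the local dimension of $X\cap\Pi_{[s]}$ at $x$. This function is
nondecreasing, and $\delta(s)\geq s-c-1$. The inequality is strict for $s=s_0$ and is an
equality for $s=v$. Let $s$ be the least index at which equality holds. Then $s\geq c+1$
and
\[
\delta(s-1)=\delta(s)=s-c-1 .
\]
Let $F$ be a component of $X\cap\Pi_{[s-1]}$ through $x$ of dimension $s-c-1$. Then $F$
is also a component of $X\cap\Pi_{[s]}$. Its support $I$ satisfies
$[s_0]\subset I\subset[s-1]$.

Let $G$ be the group of $\Bbbk$-automorphisms of $\Omega$ which permute $y_1,\dots,y_s$.
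The $G$-conjugates of $F$ are components of $X\cap\Pi_{[s]}$. For each $J\subset[s]$ with
$|J|=|I|$, the conjugates with support $J$ have the same total degree $e\geq1$. The
degrees of the components of any linear section of $X$ add up to at most $d$
\cite[Example 8.4.2]{F}. Therefore
\[
e\binom{s}{|I|}\leq d\leq2c-1 .
\]
If $|I|\leq s-2$, the left side is at least $\binom{c+1}{2}\geq2c$. Hence $I=[s-1]$, and
then $e=1$ because $s\geq c+1$.

So $F$ is a linear space, and it is preserved by every element of $G$ which fixes $y_s$.
Applying these elements to $x$, we find in $F$ a point with support $[s_0-1]\cup\{i\}$
for each $i$ with $s_0\leq i\leq s-1$. These $s-s_0$ points are linearly independent. By
\eqref{eq:s0} we get $\dim F\geq s-s_0-1\geq s-c$, a contradiction.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:span}.}
A component of $\Q(X)$ containing $X$ is nondegenerate, so it equals $X$ by Proposition
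\ref{prop:nondeg}. We show by induction on $c$ that $\dim\langle Y\rangle\leq n+k$ for
every variety $Y\subset\Q(X)$ with $Y\not\subset X$. By Proposition \ref{prop:nondeg},
$Y$ is degenerate. This settles the case $k=c-1$.

Let $k\leq c-2$. Fix $y\in Y\setminus X$, and project from a general point $p\in X$. The
image $X'$ of $X$ has dimension $n$ and codimension $c-1$. As $p\notin\langle Y\rangle$,
the image $Y'$ of $Y$ has $\dim\langle Y'\rangle=\dim\langle Y\rangle$. The space
$I(X')_2$ consists of the members of $I(X)_2$ singular at $p$, so it has codimension at
most $c$ in $I(X)_2$. Hence $k(X')\leq k$ and $Y'\subset\Q(X')$.

It remains to check that $Y'\not\subset X'$. If the image of $y$ lies on $X'$, then the
line $\langle p,y\rangle$ meets $X$ in a scheme of length at least $2$. It also contains
$y\in\Q(X)\setminus X$, so it lies in $\Q(X)$. If this happens for general $p$, then
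$\Q(X)$ contains the cone over $X$ with vertex $y$, contrary to Proposition
\ref{prop:nondeg}. So the induction hypothesis applies to $X'$ and $Y'$. \qed

\section{The components of dimension at least $n$}
\noindent We prove the inequality of Theorem \ref{thm:list} first, and then construct the
curves which show that it is sufficient.

\begin{proposition}\label{prop:ineq}
Let $Y\neq X$ be a component of $\Q(X)$ with $\dim Y\geq n$, and let $T=Y\cap\P^{c+1}$ be
its general section. Then $h_T(2)-h_T(1)\leq\epsilon$.
\end{proposition}

\begin{proof}
Put $C=X\cap\P^{c+1}$. Let $V$ be the space of linear forms on $\P^{c+1}$, and let
$A=I(T)_1$. Thus $\dim A=c+2-h_T(1)$, and $A\neq0$ by Theorem \ref{thm:span}. Let
$\ell\in V$ be general and put $\Gamma=C\cap\{\ell=0\}$. Since $\ell\notin A$, the space
$A$ injects into $\Bbbk^\Gamma$, and it has no common zero there. The kernel of
$(AV)|_C\to(AV)|_\Gamma$ contains $\ell A$. The set $\Gamma$ is in linearly general
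position, so Lemma \ref{lem:CD} gives
\[
\dim(AV)|_C\geq\dim A+\min\{d,\dim A+c\}.
\]
On the other hand $AV$ vanishes on $T$, so by \eqref{eq:restrict}
\[
\dim(AV)|_C\leq h_{C\cup T}(2)-h_T(2)\leq c+2+d+\epsilon-h_T(2).
\]
Combining the two, we obtain
\[
h_T(2)-h_T(1)\leq d+\epsilon-\min\{d,\,2c+2-h_T(1)\}.
\]
If the minimum were the second entry, \eqref{eq:range} would give
$h_T(2)\leq2h_T(1)-2$. But a variety of positive dimension has
$h_T(2)\geq2h_T(1)-1$, by \eqref{eq:k} applied in its span. So the minimum is $d$.
\end{proof}

\begin{notation}\label{not:forms}
Let $P_a$ be the space of binary forms of degree $a$. Two coprime forms of degree $a$
generate all forms of degree at least $2a-1$. Hence, if $0\neq B\subset P_a$ is a subspace
with greatest common divisor $g$, then
\begin{equation}\label{eq:sylvester}
BP_b=gP_{a+b-\deg g}\qquad\text{for }b\geq a .
\end{equation}
To compute a scheme $\Q$ we use its local ring $(\O,\m)$ at a closed point, together with
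the linear map $x$ which sends each linear form to its value in $\O$. A vector over $\O$
is \emph{unimodular} if one of its coordinates is a unit. A rational normal curve is cut
out by quadrics as a scheme. So a unimodular $x:P_a\to\O$ which satisfies all quadratic
relations among the elements of $P_a$ has the form $x(G)=\lambda G(\tau)$, with $\lambda$
a unit and $\tau\in\O^2$ unimodular.
\end{notation}

\begin{proposition}\label{prop:glue}
Let $S$ be a set of $s$ distinct points spanning a projective space $\Pi$. For $a\geq3s$
put $r=a-s+h_S(1)$. There are a linear embedding $\Pi\subset\P^r$ and a smooth
nondegenerate rational curve $C\subset\P^r$ of degree $a$ with $C\cap\Pi=S$, such that:
\begin{enumerate}
\item[$(1)$] $h_C(2)=2a+1-s+h_S(2)$. Hence $\epsilon(C)=h_S(2)-h_S(1)$ and
$k(C)=s+h_S(2)-2h_S(1)$.
\item[$(2)$] $\Q(C)$ equals $C$ as a scheme off $\Pi$, and equals $\Q(S)$ as a scheme near
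each point of $\Pi\setminus S$.
\item[$(3)$] If $z\in S$ is a reduced isolated point of $\Q(S)$, then $\Q(C)=C$ near $z$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose vectors representing the points of $S$, so that the linear forms on $\Pi$ become a
subspace $\overline V\subset\Bbbk^S$. Identify $S$ with $s$ points of the affine line
$\{u=1\}\subset\P^1$, where $u\in P_1$, and let $f\in P_s$ be their equation. Let
$V\subset P_a$ and $V_0\subset P_s$ be the preimages of $\overline V$ under evaluation on
$S$. Both map onto $\overline V$, with kernels $A=fP_{a-s}$ and $\Bbbk f$ respectively.

The system $V$ has dimension $r+1$ and no base points. It is very ample: $\overline V$
separates the points of $S$, and $A$ separates all other pairs of points and all tangent
vectors. Let $C$ be the image of $\P^1$, and identify $\Pi$ with the zero set of $A$.

$(1)$ The space $AV$ contains $A^2=f^2P_{2a-2s}$, and $P_{a-s}V$ maps onto $\Bbbk^S$. So
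$AV=fP_{2a-s}$ and $V^2/AV=\overline V^2$. This proves $(1)$. It also shows that $I(C)_2$
restricts onto the space of quadrics in $\Pi$ through $S$. Thus
\begin{equation}\label{eq:trace}
\Q(C)\cap\Pi=\Q(S)\quad\text{as schemes}.
\end{equation}

$(2)$ and $(3)$. Let $\O$ be the local ring of $\Q(C)$ at a closed point $z$, with
coordinates $x:V\to\O$.

Suppose that $z\notin\Pi$. By Notation and Remark \ref{not:forms},
$x(fG)=\lambda G(\tau)$ for $G\in P_{a-s}$, with $\lambda$ a unit. For $w\in V$ and
$G\in P_{a-2s}$, the product of $w$ and $f^2G\in A$ lies in $A^2$. This quadratic relation
gives
\[
x(w)\,\lambda f(\tau)G(\tau)=\lambda^2w(\tau)G(\tau).
\]
Choosing $G(\tau)$ to be a unit, we get $f(\tau)x(w)=\lambda w(\tau)$ for all $w\in V$. As
$V$ has no base points, $f(\tau)$ is a unit. So $x$ factors through $C$.

Suppose that $z\in\Pi$. Put $x_0(w)=x(u^{a-s}w)$ for $w\in V_0$. For $w,w'\in V_0$ and
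$G\in P_{a-2s}$ we have the relation
\[
x_0(w')\,x(fwG)=x_0(w)\,x(fw'G).
\]
Choose $w'$ so that $x_0(w')$ is a unit. Let $B=\{w\in V_0:x_0(w)\in\m\}$, and let
$\mathfrak a\subset\O$ be the ideal generated by $x(A)$. The relation shows that
\[
x(fBP_{a-2s})\subset\m\mathfrak a .
\]
The space $B$ contains $f$, and $B/\Bbbk f$ is the space of linear forms on $\Pi$
vanishing at $z$. So $\gcd B$ is constant if $z\notin S$ and linear if $z\in S$.

Now apply \eqref{eq:sylvester} and Nakayama's lemma. If $z\notin S$, then $\mathfrak a=0$,
and \eqref{eq:trace} gives $(2)$. If $z\in S$, then $\mathfrak a$ is principal. Under the
hypothesis of $(3)$ we have $\mathfrak a=\m$ by \eqref{eq:trace}. Then $\O$ has embedding
dimension one and surjects onto the discrete valuation ring $\O_{C,z}$, so the two rings
are equal.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:list}.}
$(i)\Rightarrow(ii)$: The inequality is Proposition \ref{prop:ineq}. Moreover $T$ is a
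component of $\Q(X)\cap\P^{c+1}$. This scheme is cut out by quadrics, so it contains
$\Q(T)$. Hence $T$ is a component of $\Q(T)$.

$(ii)\Rightarrow(i)$: Choose a finite set $S_0\subset T$ with $I(S_0)_2=I(T)_2$. It spans
$\langle T\rangle$. Enlarge the ambient space by $\epsilon-h_T(2)+h_T(1)$ lines which,
together with $\langle T\rangle$, are linearly independent. Let $S$ consist of $S_0$ and
three points on each line. Then $h_S(2)-h_S(1)=\epsilon$, and $\Q(S)$ is the disjoint union
of $\Q(T)$ and the lines.

The curve $C$ of Proposition \ref{prop:glue} has defect $\epsilon$, and $T$ is a component
of $\Q(C)$. Since $k(C)$ does not depend on $a$, we have $k\leq c-1$ for large $a$. For
$n>1$ take the $n$-dimensional cone over $C$, which has the same $c$, $d$ and $a_2$. \qed

\begin{remark}\label{rmk:examples}
$(1)$ Put $y=\dim T$ and $\sigma=\dim\langle T\rangle$. Then \eqref{eq:k} reads
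$h_T(2)-h_T(1)\geq y\sigma-\binom y2$. So each component $Y\neq X$ with $\dim Y\geq n$
satisfies
\[
\dim\langle Y\rangle\leq n-1+\epsilon\qquad\text{and}\qquad
\binom{\dim Y-n+2}{2}\leq\epsilon .
\]
Both bounds are attained, by taking for $T$ a rational normal curve and a linear space
respectively.

$(2)$ In Proposition \ref{prop:glue}, four collinear points give $k=3$ and the $4$-secant
line of \cite{Pa2}. Six general points of a plane give $k=6$ and $\Q(C)=C\cup\P^2$. Seven
general points of $\P^3$ lie on three quadrics, which meet transversally in these points
and an eighth point $z$. They give $k=6$ and $\Q(C)=C\sqcup\{z\}$, for every $r\geq18$.
\end{remark}

\section{Proof of Theorem \ref{thm:universal} and Corollary \ref{cor:points}}
\noindent By Proposition \ref{prop:glue}, the main step is to solve the same problem for a
finite set. We do this by generalizing the last example of Remark \ref{rmk:examples}.

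\begin{proposition}\label{prop:finite}
For every nonempty projective scheme $Z$ there is a finite reduced set $S$ in a projective
space with $\Q(S)\cong S\sqcup Z$.
\end{proposition}

\begin{proof}
Here $\P(E)$ denotes the space of lines in $E$. After a Veronese embedding we may assume
that $Z\subset\P(E_0)$ is cut out by quadrics as a scheme \cite{M}. Let
$M\subset S^2E_0$ be the annihilator of $I(Z)_2$, with basis $\mu_1,\dots,\mu_h$. Thus $Z$
is defined by the condition $x^2\in M$.

Let $\Theta\subset\P(E)=\P^e$ be a general hyperplane section of a smooth complete
intersection of $e$ quadrics in $\P^{e+1}$. It is a reduced complete intersection of $2^e$
points, in uniform position by \cite{H}. It imposes $\nu=\binom{e+2}{2}-e$ conditions on
quadrics. Take $e$ so large that
\[
2^e\geq\nu+1\geq2(e+1)+\dim E_0 .
\]
Choose $\nu+1$ points of $\Theta$. Their quadrics cut out $\Theta$. Their squares satisfy
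exactly one linear relation, and all its coefficients are nonzero. So we can represent them
by vectors $\sigma_0,\dots,\sigma_\nu\in E$ with $\sum_l\sigma_l^2=0$.

Evaluation at the $\sigma_l$ embeds $E^*$ in $\Bbbk^{\nu+1}$ as an isotropic subspace for
the standard quadratic form. Its orthogonal space contains a nondegenerate subspace of
dimension $\nu+1-2(e+1)\geq\dim E_0$. Each quadratic form $\mu_i$ on $E_0^*$ is the
pullback of the standard form under a linear map from $E_0^*$ to this subspace. The
coordinates of that map are vectors $z_{i0},\dots,z_{i\nu}\in E_0$ with
\begin{equation}\label{eq:gadget}
\sum_lz_{il}\otimes\sigma_l=0,\qquad\sum_lz_{il}^2=\mu_i .
\end{equation}

Take copies $E_1,\dots,E_h$ of $E$, and write $\sigma_{il}\in E_i$ for the copy of
$\sigma_l$. Let
\[
S_0=\{[z_{il}+\sigma_{il}]\}\subset\P(E_0\oplus E_1\oplus\dots\oplus E_h).
\]
The scheme $\Q(S_0)$ is defined by $x^2\in M'$, where $M'$ is the span of the squares
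$(z_{il}+\sigma_{il})^2$. By \eqref{eq:gadget}, $\sum_l(z_{il}+\sigma_{il})^2=\mu_i$. Hence
$M\subset M'$ and $Z\subset\Q(S_0)$.

Let $M_i$ be the span of the $\sigma_{il}^2$. By \eqref{eq:gadget} there are linear maps
\[
\alpha_i:M_i\to E_0\otimes E_i,\qquad\beta_i:M_i\to S^2E_0/M
\]
sending $\sigma_{il}^2$ to $z_{il}\otimes\sigma_{il}$ and to $z_{il}^2$ respectively. Let
$\O$ be a local ring of $\Q(S_0)$, with coordinates $x=(x_0,\dots,x_h)$, where
$x_i\in E_i\otimes\O$. Comparing components in $x^2\in M'\otimes\O$, we get for distinct
$i,j\geq1$
\begin{gather*}
x_i\otimes x_j=0,\qquad x_i^2\in M_i\otimes\O,\\
x_0\otimes x_i=\alpha_i(x_i^2),\qquad x_0^2\equiv\sum_i\beta_i(x_i^2)\pmod{M\otimes\O}.
\end{gather*}

Suppose that $x_i$ is unimodular for some $i\geq1$. The first equation gives $x_j=0$ for
$j\neq0,i$. The second says that $x_i$ is an $\O$-point of the finite reduced scheme
$\Theta$, so after scaling it is a constant vector. The third then makes $x_0$ constant.
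Hence $\O=\Bbbk$, and the point is reduced and isolated.

Otherwise $x_0$ is unimodular, and the coordinates of $x_1,\dots,x_h$ generate an ideal
$\mathfrak b\subset\m$. The third equation gives $\mathfrak b=\mathfrak b^2$, so
$\mathfrak b=0$. The fourth then shows that $x$ factors through $Z$.

Thus $\Q(S_0)=S\sqcup Z$ with $S\supset S_0$ finite and reduced. Since
$S_0\subset S\subset\Q(S_0)$, we have $\Q(S)=\Q(S_0)$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:universal}.}
If $Z$ is empty, take rational normal scrolls. Otherwise take $S$ from Proposition
\ref{prop:finite}. The scheme $\Q(S)$ lies in $\langle S\rangle$. For each $a\geq3s$,
Proposition \ref{prop:glue} gives a very ample system $V\subset P_a$ whose curve has
$\Q(C)=C\sqcup Z$. This proves the case $n=1$.

Let $n\geq2$ and $b\geq2a$. Put $V_1=V$ and $V_2=\dots=V_n=P_b$. Each $V_i$ is very ample,
so $V_1\oplus\dots\oplus V_n$ embeds the projective bundle of
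$\O_{\P^1}(a)\oplus\O_{\P^1}(b)^{n-1}$ as a smooth scroll $X$. As $a$ and $b$ vary, its
codimension takes all sufficiently large values. Definition \eqref{eq:k} can be written as
\[
k=h_X(2)-(n+1)h_X(1)+\binom{n+1}{2},
\]
and this number is zero for the linearly normal scroll. Since $VP_b=P_{a+b}$, replacing
$P_a$ by $V$ lowers $h_X(1)$ by $s-h_S(1)$ and $h_X(2)$ by $s-h_S(2)$. Therefore
\[
k(X)=(n+1)\bigl(s-h_S(1)\bigr)-\bigl(s-h_S(2)\bigr),
\]
which is independent of $a$ and $b$.

The space $I(X)_2$ is the direct sum, over $i\leq j$, of the spaces of relations among the
products in $V_iV_j$. So $\Q(X)\cap\langle C\rangle=\Q(C)$, and $X\sqcup Z\subset\Q(X)$.
For the converse, let $\O$ be a local ring of $\Q(X)$, with coordinates $x_i:V_i\to\O$.
For $i\geq2$, for $w,w'\in V_j$, and for $G$ of degree $b-\deg w$, we have
\begin{equation}\label{eq:mixed}
x_j(w)\,x_i(w'G)=x_j(w')\,x_i(wG).
\end{equation}

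Suppose that $x_i$ is unimodular for some $i\geq2$. Then $x_i$ is a unit times evaluation
at some $\tau$. By \eqref{eq:mixed}, $x_j(w)w'(\tau)=x_j(w')w(\tau)$. So every $x_j$ is a
multiple of evaluation at $\tau$, and $x$ factors through $X$.

Otherwise $x_1$ is unimodular, and it is an $\O$-point of $\Q(C)=C\sqcup Z$. Let $B$ be the
kernel of $x_1:V\otimes\O\to\O$. By \eqref{eq:mixed}, each $x_i$ with $i\geq2$ vanishes on
$BP_{b-a}\subset P_b\otimes\O$.

If $x_1$ factors through $Z$, then $B/\m B$ has no base points. By \eqref{eq:sylvester} and
Nakayama's lemma, $BP_{b-a}=P_b\otimes\O$. So $x_2=\dots=x_n=0$, and $x$ factors through
$Z$. If instead $x_1$ is the point $\tau$ of $C$, then $B/\m B$ has a linear greatest
common divisor, because $V$ is very ample. In the same way, $BP_{b-a}$ is the whole kernel
of evaluation at $\tau$. So $x$ factors through $X$. Hence $\Q(X)=X\sqcup Z$. \qed

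\begin{remark}
Theorem \ref{thm:universal} also applies to the varieties of large degree with
$a_2=\binom c2-k$ considered in \cite{Pa2}. Cut a scroll $Y$ of dimension $n+1$ with
$\Q(Y)=Y\sqcup Z$ by a general hypersurface of degree at least $3$. By B\'ezout's theorem
the section $X$ has $I(X)_2=I(Y)_2$, so $\Q(X)=Y\sqcup Z$.
\end{remark}

\noindent{\bf Proof of Corollary \ref{cor:points}.}
Let $Z$ be the set of coordinate points of $\P^{t-1}$, which is cut out by quadrics. The
constructions above embed $\P^{t-1}$ linearly. So for all large $r$ we get a curve
$C\subset\P^r$ with $\Q(C)=C\sqcup Z$, where the points of $Z$ are linearly independent.
Put $m=k(C)+1$. Then $m$ does not depend on $r$, and $h_C(2)=2r+m$. Assume $r\geq2m$.

Let $\Gamma$ consist of $Z$ and $2r+2m+1-t$ general points of $C$. For $j=1,2$, the set $Z$
imposes independent conditions on forms of degree $j$, and $I(C)_j$ vanishes on $Z$. A
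general point of $C$ imposes a new condition unless all the remaining forms contain $C$.
Hence every subset $\Gamma'\subset\Gamma$ has
\[
h_{\Gamma'}(j)=\min\{|\Gamma'|,h_C(j)\}\qquad(j=1,2).
\]
In particular $\Gamma$ is in linearly general position. Since $|\Gamma|\leq3r+1$, it imposes
independent conditions in all degrees $j\geq3$. So $\Gamma$ is in uniform position,
$h_\Gamma(2)=2r+m$, and $\Q(\Gamma)=C\sqcup Z$.

An integral curve of degree at most $r+m$ through $\Gamma$ would lie in $\Q(\Gamma)$ by
B\'ezout's theorem. This is impossible, because the points of $Z$ are isolated there. For
$t=1$, the last example of Remark \ref{rmk:examples} gives $m=7$ and any $r\geq18$. \qed

\end{document}
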